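# Tight bounds for covert set cover and network discovery

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**Covert set cover.** A family of $m$ labelled sets covers a universe of $n$ labelled elements, but the incidences are hidden. Querying a set returns its elements. Querying an element $x$ returns the collection $H(x)$ of sets containing it. Let $k$ be the minimum size of a cover. Our algorithms are not told $k$.

**Network discovery.** A connected graph on $n\ge2$ known vertices is hidden. A vertex $q$ *separates* $u,v$ if $d(q,u)\ne d(q,v)$.

In the *layered model*, querying $q$ returns all edges whose ends $q$ separates, and hence all distances from $q$. Discovery ends when every pair is separated by a queried vertex. This is a covert set cover problem in which the sets are vertices and the elements are pairs, since querying $u$ and $v$ reveals which vertices separate them. The optimum $k$ is the metric dimension of the graph.

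In the *distance model*, a query returns only distances, and discovery ends when the answers determine the graph. In both models, the competitive ratio compares the expected number of queries with the smallest number that suffices for that graph.

### Previous results

- Sen and Muralidhara [1] find an $O(\log mn)$-approximate cover with $O(k\log^2 mn)$ queries, with high probability. This gives competitive ratio $O(\log^2 n)$ in the layered model. They ask whether $O(\log n)$ is possible, and whether the distance model admits a polylogarithmic ratio.
- Gupta, Kehne and Levin [2] give an $O(\log mn)$-competitive algorithm for random-order online set cover. It transfers to the covert model: query each uncovered arrival and each purchased set. The expected cover size and query count are then both $O(k\log mn)$. **I treat this bound, and the resulting $O(\log n)$ ratio for the layered model, as known.** They are the best previous bounds I am aware of.
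- For the layered model I know only of constant lower bounds, such as $3-\varepsilon$ for deterministic algorithms, due to Beerliova et al. [3].
- For the distance model, Erlebach et al. [4] place the randomized ratio between $\Omega(\log n)$ and $O(\sqrt{n\log n})$.

### New results

Put
$$a=\ln\frac{em}{k},\qquad b=\ln\frac{en}{k},\qquad \psi(a,b)=\frac{\max(a,b)}{1+|\ln(a/b)|}.$$

**Theorem 1.** Fix $\varepsilon>0$. There is an expected polynomial-time algorithm that always outputs a cover of size at most
$$k+(1+\varepsilon)k\ln(n/k).$$
For every $\delta\in(0,1)$, it uses $O_\varepsilon\big(k(a+b+\ln(1/\delta))\big)$ queries with probability at least $1-\delta$.

Conversely, finding a cover of size at most $\rho k$ with probability $2/3$ requires $\frac k3\ln\frac{\min(m,n)}{(2\rho+1)k}$ expected queries in the worst case.

This improves both guarantees of [1]. Unlike the approximation ratios of [1, 2], ours is independent of $m$. Its leading constant is optimal up to $\varepsilon$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$, because $(1-\varepsilon)\ln n$-approximation is NP-hard [5]. For $m=n$ and large $n/k$, the query bound is also optimal.

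Define the *cost* of a run as the number of queries plus the number of sets output.

**Theorem 2.** For all $1\le k\le\min(m,n)$, the optimal worst-case expected cost of finding a cover is
$$\Theta\big(\min\{m,\ n,\ k\,\psi(a,b)\}\big).$$
The upper bound is attained by an always-correct algorithm, which may take exponential time when $n>m$. The lower bound holds even if $k$ is known and error probability $1/3$ is allowed.

This is $o(k\log mn)$ whenever $a/b$ tends to $0$ or $\infty$. For example, it is $\Theta(k\log m/\log\log m)$ when $m=2^{\sqrt n}$ and $k\le n^{1/4}$.

**Theorem 3.** In the layered model:

1. A polynomial-time algorithm discovers every graph with $O(k\ln(en/k))$ expected queries.
2. There is a constant $C$ such that the following holds for $C\ln n\le k\le n/C$. Reconstructing $n$-vertex graphs of metric dimension at most $k$, with probability $2/3$, requires $\Omega(k\ln(n/k))$ expected queries. Deterministic algorithms require $\Omega(\sqrt{nk})$ queries.

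Hence the randomized competitive ratio is $\Theta(\log n)$, and the deterministic ratio is $\Omega(\sqrt{n/\log n})$.

**Theorem 4.** In the distance model, every randomized algorithm has competitive ratio $\Omega(\sqrt n/\log^2n)$ for infinitely many $n$.

This answers the distance-model question of [1] negatively and matches the upper bound of [4] up to logarithmic factors.

**Borrowed ideas.** The algorithms build on the "learn or cover" principle of [2], which is also the source of the list of candidate covers in §3.1. The product potential in §2 adapts the coupling of Grigoriadis and Khachiyan [6], as developed by Koufogiannakis and Young [7]. Reweighting only light constraints, in §4, is Clarkson's idea [8].

## 2. The algorithm of Theorem 1

Every set has a weight $w(S)$, initially $1$, and $W$ is the total weight. For a parameter $\eta>0$, an *update at $x$* multiplies the weights in $H(x)$ by $1+\eta$.

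**Lemma 5.** If $k\le g\le m$, then $W\ge g(1+\eta)^{t/g}$ after $t$ updates.

*Proof.* Extend an optimal cover to $g$ sets. Each update affects at least one of them, so their weights have product at least $(1+\eta)^t$. Apply the AM–GM inequality. ∎

Let $U$ be the set of elements not covered by the sets accepted so far. A *basic round* independently draws a uniform $x\in U$ and a set $S$ with probability $w(S)/W$. It queries both and updates at $x$. Using the values at the start of the round, put
$$X=w(H(x))/W,\qquad Y=|S\cap U|/|U|.$$
The round multiplies $W$ by $1+\eta X$. Given the past, $X$ and $Y$ are independent, and both have mean $r=\Pr[x\in S]$. Thus, for every constant $c$,
$$\mathbb E[(1+cX)(1-cY)\mid\text{past}]=1-c^2r^2\le1.\tag{1}$$

**Algorithm.** Choose $\eta\in(0,1/4]$ with $(1+\eta)/(1-2\eta)\le1+\varepsilon$. Start with the guess $g=1$. A *phase* proceeds as follows.

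1. Reset the weights to $1$ and the round counter $t$ to $0$.
2. While $|U|>g$ and $W\ge g(1+\eta)^{t/g}$, run a basic round, and accept $S$ if $Y\ge(1-2\eta)/g$.
3. If $|U|\le g$, finish as follows: while $U\ne\emptyset$, query an element of $U$, then query and accept a set containing it. Otherwise start a new phase with guess $\min\{m,\lfloor(1+\eta)g\rfloor+1\}$.

**Cover size.** By Lemma 5, a guess $g$ is increased only if $k\ge g+1$. So all guesses are at most $(1+\eta)k$. Every accepted set therefore covers at least $\max\{1,|U|/\kappa\}$ new elements, where $\kappa=(1+\varepsilon)k$.

Spread a unit charge over the new elements of each accepted set. The $u$-th last element to be covered receives at most $\min\{1,\kappa/u\}$. The total charge is at most $k+\kappa\ln(n/k)$.

**Queries.** Within a phase, let $M_t=W_t\prod_{s\le t}(1-\eta Y_s)$, frozen when the loop ends. By (1), this is a nonnegative supermartingale with $M_0=m$.

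Suppose the loop condition still holds after $t$ rounds. Since $1-\eta Y\ge(1-Y)^\eta$, the accepting rounds contribute a product of at least $(|U|/n)^\eta\ge g/n$. Every other round contributes a factor of at least
$$1-\eta(1-2\eta)/g\ \ge\ (1-\eta+2\eta^2)^{1/g}.$$
As $(1+\eta)(1-\eta+2\eta^2)\ge1+\eta^2$, we get $M_t\ge(g^2/n)(1+\eta^2)^{t/g}$. Markov's inequality gives
$$\Pr[\text{the phase has more than }t\text{ rounds}]\le\frac{mn}{g^2}(1+\eta^2)^{-t/g}.$$

The possible guesses form a fixed sequence that grows geometrically, except perhaps at its last term. Their sum $G$ is $O_\varepsilon(k)$, and also $\sum_g g\ln(2k/g)=O_\varepsilon(k)$. Except with probability $\delta g/G$, phase $g$ has
$$O_\varepsilon\big(g\,(a+b+\ln(2k/g)+\ln(1/\delta))\big)$$
rounds. The finishing step uses at most $2g$ queries. Summing over the phases proves the upper bound. The lower bound is proved in §5.1.

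## 3. Proof of Theorem 2

### 3.1 Upper bound

Let $\mu=\min(m,n)$. For $g\le\mu$, put $a_g=\ln(em/g)$, $b_g=\ln(en/g)$ and $\psi_g=\psi(a_g,b_g)$.

We describe a *trial* that starts from scratch and costs $O(g\psi_g)$. It succeeds if it leaves at most $g$ elements uncovered, and these are then covered at cost $O(g)$. We show that a trial with $g\ge k$ succeeds with probability at least $7/8$.

**Case $a_g\ge b_g$.** Put $\eta=a_g/b_g\ge1$. Run $T=\lceil4ga_g/\ln(1+\eta)\rceil=O(g\psi_g)$ basic rounds, accepting every sampled set and stopping early if $U$ becomes empty.

Since $(1+\eta X)^{1/\eta}\le1+X$, inequality (1) shows that $W^{1/\eta}|U|$ is a supermartingale. For $g\ge k$, Lemma 5 gives
$$\mathbb E|U_T|\le n(m/g)^{1/\eta}(1+\eta)^{-T/(g\eta)}\le ge^{b_g-1}e^{b_g}e^{-4b_g}\le g/8.$$
Markov's inequality gives the success probability.

**Case $a_g<b_g$.** Maintain a list $\mathcal V$, initially all $\binom mg$ families of $g$ sets. Each round does the following.

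1. Query $g$ independent uniform elements of $U$.
2. Replace $\mathcal V$ by the sublist $\mathcal V'$ of families that cover these elements. Fail if it is empty.
3. Choose $F\in\mathcal V'$ uniformly, and query and accept its sets.

Assume $g\ge k$, so that the list is never empty. Let $\xi(F)$ be the fraction of $U$, as it stood at the start of the round, that $F$ misses. A fixed family survives with probability $(1-\xi(F))^g$. Hence, given the past,
$$\mathbb E\left[\frac{|\mathcal V'|}{|\mathcal V|}(1-\xi(F))^{-g}\right]
=\frac1{|\mathcal V|}\sum_{F\in\mathcal V:\ \xi(F)<1}\frac{\Pr[F\in\mathcal V']}{(1-\xi(F))^{g}}\le1.$$
Jensen's inequality and $-\ln(1-\xi)\ge\xi$ give $g\,\mathbb E\,\xi(F)\le\mathbb E\ln(|\mathcal V|/|\mathcal V'|)$.

Write $\xi_t$ for the value in round $t$, with $\xi_t=0$ once $U$ is empty. Telescoping yields $\mathbb E\sum_t\xi_t\le\frac1g\ln\binom mg\le a_g$. So $\sum_t\xi_t\le8a_g$ with probability at least $7/8$. In that event, AM–GM gives
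$$|U_T|=n\prod_{t\le T}\xi_t\le n(8a_g/T)^T.$$

Take $T=\lceil32\psi_g\rceil$ and write $s=b_g/a_g$. Since $1+\ln s\le2\sqrt s$, we have $T/(8a_g)\ge2\sqrt s\ge\sqrt{es}$. Therefore $|U_T|\le ne^{-16b_g}\le g$.

**Unknown $k$.** An exhaustive method costs at most $2\mu$: either output all sets, or query every element and output one set for each. Run trials with $g=1,2,4,\dots$ until one succeeds. Switch to the exhaustive method as soon as $g>\mu$ or the accumulated cost reaches $\mu$. The total cost is always $O(\mu)$. A switch costs at most $2g$ or at most twice the cost already paid.

The function $\psi$ is nondecreasing in each argument and homogeneous of degree one. For $g<k$, this gives $\psi_g\le(1+\ln(k/g))\psi(a,b)$, so those trials cost $O(k\psi(a,b))$ in total. For $g\ge k$, we have $\psi_g\le\psi(a,b)$, and each further doubling has conditional probability at most $1/8$. The expected cost is therefore also $O(k\psi(a,b))$.

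### 3.2 Lower bound

Use $k$ disjoint blocks, each with $M=\lfloor m/k\rfloor$ sets and $N=\lfloor n/k\rfloor$ elements. Leftover sets are empty, and leftover elements are copies of one fixed element.

In each block, one uniformly random *planted* set contains the whole block. Every other incidence inside the block is present independently with probability $p$. The optimum is exactly $k$.

We may assume that the algorithm never repeats a query. We also make it query every set it outputs, so that its number of queries is at most its original cost.

**Lemma 6.** Suppose $t\ge1$ is an integer and
$$Mp^t\ge200t,\qquad N(1-p)^t\ge200t.\tag{2}$$
Then the sets among the first $t$ queries to a block cover that block with probability less than $1/3$.

*Proof.* Give every element and every non-planted set $t$ independent Bernoulli($p$) coins, and generate the block as it is queried. If the $i$-th query is an element, its unrevealed incidence with a non-planted set is that set's $i$-th coin. If it is a non-planted set, its unrevealed incidence with an element is that element's $i$-th coin. This produces the correct distribution.

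Let $Z$ count the non-planted sets whose coins are all $1$, and let $Z'$ count the elements whose coins are all $0$. Both are binomial with mean at least $100t$. By Chebyshev's inequality, each is below $50t$ with probability at most $1/25$.

Tell the algorithm whether each queried set is planted. Until the planted set is found, it is conditionally uniform among the unqueried sets that contain all queried elements. There are at least $Z-t$ such sets. So it is found within $t$ queries with probability at most $1/25+t/(49t)$.

If it is not found, at least $Z'-t$ elements remain uncovered. The probability of covering the block is thus at most $2/25+1/49<1/3$. ∎

Under (2), an algorithm that succeeds with probability $2/3$ makes more than $t$ queries in any given block with probability at least $1/3$. Its expected cost is at least $kt/3$.

Take $t=\lfloor c\min\{M,N,\psi(a,b)\}\rfloor$ for a small absolute constant $c$. If $t=0$, the output size already gives the required bound $\Omega(k)$. Otherwise $M,N\ge1/c$ are large, so $\ln M\ge a/2$ and $\ln N\ge b/2$. It remains to choose $p$ satisfying (2).

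Condition (2) is symmetric under exchanging $(M,p)$ with $(N,1-p)$, so assume $s=a/b\ge1$. Put
$$L=\ln\frac N{200t}\ge1,\qquad p=\min\Big\{\frac12,\frac L{2t}\Big\}.$$
Then $(1-p)^t\ge e^{-2pt}\ge e^{-L}$, which is the second inequality of (2).

For the first, observe that $t/L\le s^2$:

- If $t\le\sqrt N$, then $L\ge b/8$, so $t/L\le8cs\le s^2$.
- If $t>\sqrt N$, then $b^2\le\sqrt N<t\le a$, so $s^2\ge a\ge t/L$.

Hence $\ln(1/p)\le2(1+\ln s)$, and
$$t\ln(1/p)+\ln(200t)\le2ca+200ca\le a/2\le\ln M.$$
This establishes (2) and proves Theorem 2. ∎

## 4. Proof of Theorem 3(1)

Theorem 1 gives only $O(k\log n)$ queries here, because there are $\binom n2$ elements. To obtain $\log(en/k)$, we change the distribution on pairs.

The queries made so far partition the vertices into *classes* of mutually unseparated vertices. Let $C(v)$ be the class of $v$. Run phases with guesses $g=1,2,4,\dots$, capped at $n$. At the start of a phase, reset all vertex weights to $1$ and define
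$$R=\lceil n/g\rceil,\qquad \phi(v)=\min\{|C(v)|-1,\ 2R\},\qquad \Phi=\sum_v\phi(v).$$
The potential $\Phi$ is at most $4n^2/g$, never increases during the phase, and vanishes exactly when discovery is complete. While $\Phi>0$, repeat the following round.

1. Draw $v$ with probability $\phi(v)/\Phi$, and draw $u$ uniformly from $C(v)\setminus\{v\}$. Query both and compute the set $H$ of vertices separating them.
2. Query an independent vertex $q$ drawn proportionally to weight.
3. If $w(H)\le W/(2g)$, call the round *light* and double the weights in $H$. Otherwise call it *heavy*, and query a vertex $q'\in H$ drawn proportionally to weight.

Move to the next phase when the number $\ell$ of light rounds exceeds $6g\ln(n/g)$.

If $g\ge k$, Lemma 5 gives $g2^{\ell/g}\le W\le ne^{\ell/(2g)}$, which forces $\ell\le6g\ln(n/g)$. So every guess is less than $2k$. It suffices to show that a phase has $O(g\ln(en/g))$ heavy rounds in expectation.

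At the start of a round, call a vertex *branching* if querying it would split some class into parts of which at least two have more than $R$ vertices. Let $B$ be the set of branching vertices. It is used only in the analysis.

**Heavy rounds with $w(H\cap B)\ge w(H)/2$.** In such a round, $q'$ is branching with probability at least $1/2$.

Imagine refining the partition by $q'$ first in each heavy round, which does not affect the partition at the end of the round. The classes that arise during the phase and have more than $R$ vertices form a forest under inclusion. Its leaves are disjoint, so there are at most $n/R\le g$ of them. Each branching $q'$ gives a new node with at least two children, so this happens at most $g$ times. The expected number of heavy rounds of this kind is therefore at most $2g$.

**The other heavy rounds.** In these, $w(H\setminus B)>W/(4g)$. Let $y(q)$ be the probability that $q$ separates the pair drawn in step 1. Let $\Delta(q)$ be the decrease in $\Phi$ that querying $q$ alone would cause. We claim that
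$$y(q)\le4\Delta(q)/\Phi\qquad\text{for }q\notin B.\tag{3}$$
It is enough to check this for each class, say of size $s\ge2$.

- If $s-1\le2R$, each ordered pair in the class has probability $1/\Phi$. The decrease in potential equals the number of separated ordered pairs.
- If $s-1>2R$, let $z$ vertices fall into parts of size at most $R$. At most one part is larger, so at most $2z(s-1)$ ordered pairs are separated. Their total probability is at most $4Rz/\Phi$, while the potential falls by at least $Rz$.

This proves (3). Let $\Phi'$ be the potential after the round. By Markov's inequality, (3) and step 2, the conditional probability of a heavy round of this second kind is at most
$$4g\sum_{q\notin B}\frac{w(q)}W\,y(q)\ \le\ 16g\,\mathbb E\Big[\frac{\Phi-\Phi'}{\Phi}\ \Big|\ \text{past}\Big].$$

Over the rounds that start with $\Phi>g$, the sum of $(\Phi-\Phi')/\Phi$ is at most $1+\ln(4n^2/g^2)$. Indeed, the last term is at most $1$, and each earlier term is at most $\ln(\Phi/\Phi')$. At most $g$ rounds start with $\Phi\le g$, because each round makes $v$ a singleton and so lowers $\Phi$.

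A phase thus uses $O(g\ln(en/g))$ expected queries, and these bounds sum to $O(k\ln(en/k))$. Every round queries a new vertex, so the running time is polynomial. ∎

## 5. Lower bounds from hidden orders

Consider $K$ independent, uniformly random linear orders on $[D]$. A *probe* of index $i$ in one order reveals all indices $j\preceq i$ and their order. Revealed indices are *dead* and the others are *alive*. Let $A_h$ be the number of alive indices in order $h$.

**Lemma 7.** Every adaptive strategy that stops after $T$ probes satisfies
$$\mathbb E\sum_{h=1}^K\ln\frac{D+1}{A_h+1}\le\mathbb E\,T.$$

*Proof.* Given the past, the alive indices are in uniformly random order. Probing a dead index changes nothing. Probing one of $A$ alive indices leaves a number of alive indices that is uniform on $\{0,\dots,A-1\}$. The expected increase of the sum is then
$$\frac1A\ln\frac{(A+1)^A}{A!}=\frac1A\ln\prod_{i=1}^A\Big(1+\frac1i\Big)^i\le1.$$
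The sum starts at zero, so adding over the probes proves the lemma. ∎

### 5.1 The lower bound of Theorem 1

Take $K=k$ and $D=\lfloor\min(m,n)/k\rfloor$. For each order, create a block with elements $x_i$ and sets $S_i=\{x_j:j\preceq i\}$. Pad as in §3.2. One probe answers any query, and every cover contains the top set of each block.

Suppose the algorithm succeeds with probability $2/3$. Then, with probability at least $1/3$, its success probability conditional on its coins and the probe answers is at least $1/2$.

In that event it outputs at most $\rho k$ sets. At least $A_h/2$ of them lie in block $h$, because the top index is uniform among the alive ones whenever $A_h>0$. Thus $\sum_hA_h\le2\rho k$, and concavity gives $\sum_h\ln(A_h+1)\le k\ln(2\rho+1)$. Lemma 7 now yields $\mathbb E\,T\ge\frac k3\ln\frac{D+1}{2\rho+1}$. ∎

### 5.2 Proof of Theorem 3(2)

We encode the orders in a graph in which any query can be answered with two probes.

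**The gadget.** Given an order $\prec$ on $[D]$, take vertices $s_i,c_i$ for $i\in[D]$, and vertices $p_{ij},x_{ij},y_{ij}$ for ordered pairs $i\ne j$. The subscripts of a vertex are its *indices*. The fixed edges are
$$s_ix_{ij},\quad c_ix_{ij},\quad c_iy_{ij},\quad y_{ij}c_j,\quad s_ip_{ij},\quad p_{ij}p_{ji}.$$
The *secret edge* $x_{ij}y_{ij}$ is present exactly when $i\prec j$.

**Lemma 8.** If $t$ is the top index, then $s_t$ separates every pair $x_{ij},y_{ij}$, and all its distances are at most $5$.

*Proof.* With $j,l$ ranging over distinct indices other than $t$, the breadth-first layers from $s_t$ are as follows.

| Distance | Vertices |
|---|---|
| 1 | $x_{tj},\ p_{tj}$ |
| 2 | $c_t,\ p_{jt}$ |
| 3 | $y_{tj},\ y_{jt},\ s_j$ |
| 4 | $c_j,\ x_{jt},\ x_{jl},\ p_{jl}$ |
| 5 | $y_{jl}$ |

No pair $x_{ij},y_{ij}$ lies in a single layer. ∎

**Lemma 9.** Let $I$ be a final segment of the order, and delete the secret edges with both indices in $I$. In the resulting graph, a vertex $v$ with no index in $I$ is equidistant from $x_{jl}$ and $y_{jl}$, for all distinct $j,l\in I$.

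*Proof.* Permutations of $I$ induce automorphisms fixing $v$. So the vertices $c_j$ with $j\in I$ have a common distance $\gamma$ from $v$, and the vertices $s_j$ with $j\in I$ have a common distance $\sigma$. Looking at neighbours gives
$$d(v,y_{jl})=\gamma+1,\qquad d(v,x_{jl})=\min(\gamma,\sigma)+1.$$

It remains to show $\gamma\le\sigma$. Consider a shortest path from $v$ to $s_j$, where $j\in I$. If it arrives through some $x_{ji}$, it has visited $c_j$, the only other neighbour of $x_{ji}$.

Otherwise it ends with $s_i,p_{ij},p_{ji},s_j$. Then $d(v,s_i)=\sigma-3$, so $i\notin I$ and hence $i\prec j$. The path $s_i,x_{ij},y_{ij},c_j$ is therefore present, and $\gamma\le\sigma$. ∎

**The graph.** Take one gadget for each of the $K$ orders. Partition their vertices into $2KD^2$ *cells*: the pairs $\{x_{ij},y_{ij}\}$, and singletons for all other vertices. Give the cells distinct binary labels of length $L=\lceil\log_2(2KD^2)\rceil$. Add the following vertices:

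- for each cell $X$, a vertex $X'$ adjacent to all of $X$, and a vertex $X''$ adjacent to $X'$;
- a hub $o$ adjacent to every $X''$;
- vertices $z_1,\dots,z_L$ adjacent to $o$, with $z_r$ adjacent to $X''$ when bit $r$ of the label of $X$ is $1$.

This uses at most $7KD^2+L+1$ vertices. Attach a path to $o$ to reach exactly $n$.

Let $d_0$ denote distance in the disjoint union of the gadgets. A detour $x_{ij},X',y_{ij}$ can be replaced by $x_{ij},c_i,y_{ij}$. Every other detour outside the gadgets has length at least $6$. Consequently, for gadget vertices $v,y$ and any choice of secret edges,
$$
\begin{aligned}
d(v,y)&=\min\{d_0(v,y),6\},\\
d(X',y)&=\min\{1+d_0(X,y),5\},\\
d(X'',y)&=\min\{2+d_0(X,y),4\}.
\end{aligned}\tag{4}
$$
The hub has distances $1,2,3$ to $X''$, $X'$ and the vertices of $X$, respectively. The vertex $z_r$ has these same distances if bit $r$ of $X$ is $1$, and distances $2,3,4$ otherwise.

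**The metric dimension is at most $K+L+2$.** Query the end of the attached path, the hub, every $z_r$, and the top vertex $s_t$ of every gadget. The first query identifies the vertices of the path. The hub distinguishes the three levels $X'',X',X$, and the $z_r$ distinguish the cells within each level. Lemma 8 and (4) separate the two vertices of each paired cell.

**Two probes answer a query.** Give $X'$ and $X''$ the indices of $X$. The hub, the $z_r$ and the attached path have no indices. To answer a query at $v$, first probe its at most two indices.

Let $G_0$ be the graph obtained by deleting, in every gadget, the secret edges with two alive indices. The probe answers determine $G_0$. By Lemma 9 and the distance formulas above, each deleted edge has both ends in one breadth-first layer of $G_0$ from $v$. Adding edges within layers changes neither the distances nor the answer. So the true answer is the answer in $G_0$.

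**Conclusion.** If some $A_h\ge2$ when the algorithm stops, its output is correct with conditional probability at most $1/2$. Success probability $2/3$ thus requires that, with probability at least $1/3$, every $A_h\le1$. By Lemma 7, the expected number of queries is at least
$$\frac K6\ln\frac{D+1}2.$$

Against a deterministic algorithm, an adversary places each newly probed index below all other alive indices. Each probe then kills at most one index, so at least $K(D-1)/2$ queries are needed.

Finally, take $K=\lfloor k/2\rfloor$ and $D=\lfloor\sqrt{n/(8K)}\rfloor$. For a large enough constant $C$, the construction fits in $n$ vertices and $K+L+2\le k$. The two bounds become $\Omega(k\ln(n/k))$ and $\Omega(\sqrt{nk})$. Taking $k=\lceil C\ln n\rceil$ gives the competitive ratios. ∎

## 6. Proof of Theorem 4

A query set $Q$ determines the graph if it satisfies the following two conditions (compare [4]).

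- **(N)** For each non-edge $xx'$, some $q\in Q$ has $|d(q,x)-d(q,x')|\ge2$.
- **(E)** Each edge can be written $xy$ so that, for some $q\in Q$, $x$ is the only neighbour of $y$ closer to $q$.

Indeed, (N) makes every consistent graph a subgraph of the true graph, and (E) then forces every edge.

### Construction

Let $D\ge4$ and $K$ be powers of two. A gadget has vertices $u_i,v_i$ for $i\in[D]$, and vertices $u_{ij},v_{ij}$ for unordered pairs $\{i,j\}$. Join $u_{ij}$ to each of $u_i,u_j$, and $v_{ij}$ to each of $v_i,v_j$, by paths of length two, called *links*. Add the *rung* $u_iv_i$ for every $i$ except one uniformly random index $t$.

Take $K$ independent gadgets. Their *cells* are the sets $\{u_i,v_i\}$, $\{u_{ij}\}$ and $\{v_{ij}\}$. Label the $KD^2$ cells bijectively by bit strings of length $\log_2(KD^2)$.

For each nonempty set of cells defined by fixing at most two bits, create two *landmark* vertices having that set as their *home*. For a landmark $z$, put $f_z(X)=0$ if $X$ is in its home, and $f_z(X)=2$ otherwise.

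Let $M=5$. Join each landmark $z$ to each cell $X$ by a new path of length $M+f_z(X)$, called a *leg*. The last internal vertex of the leg is adjacent to every vertex of $X$.

Every non-landmark vertex $x$ has one or two *anchor* cells and a *depth* $\alpha(x)$:

- A vertex of $X$ has anchor $X$ and depth $0$.
- A link midpoint has the two end cells as anchors, and depth $1$.
- An internal vertex of a leg to $X$ has anchor $X$. Its depth is its distance to $X$ along the leg.

**Distances from a landmark $z$.** Distinct cells are at distance at least $2$, so every vertex of $X$ has distance $M+f_z(X)$ from $z$. The legs of $z$ are therefore shortest paths. Another landmark is at distance $2M$ if the two homes meet, and $2M+2$ otherwise.

Comparing the two ways into a link or a leg shows that, for a non-landmark $x$ outside the interiors of the legs of $z$,
$$d(z,x)=M+\alpha(x)+\min_{X\text{ anchor of }x}f_z(X).\tag{5}$$
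There is one exception. If $\alpha(x)=M+1$ and the home of $z$ meets the home of the landmark adjacent to $x$, then $d(z,x)=2M+1$.

**Distances from $u_t$.** The vertex $v_t$ is at distance $2$. For $i\ne t$:

- $u_i$ is at distance $4$ and $v_i$ is at distance $5$;
- leg vertices of depths $1$ and $2$ anchored at $\{u_i,v_i\}$ are at distances $5$ and $6$;
- the midpoint between $v_i$ and $v_{ij}$ is at distance $6$ if $j\ne t$, and $5$ if $j=t$.

The symmetric statements hold for $v_t$.

### A small query set determines the graph

Let $Q$ consist of all landmarks, together with $u_t,v_t$ in every gadget.

**Condition (N).** Non-edges meeting $Q$ are immediate. Let $x,x'\notin Q$ be nonadjacent, with $\alpha(x)\le\alpha(x')$. If the depths are equal, name them so that $x$ has at least as many anchors as $x'$.

*Case 1: some anchor $X$ of $x$ is not an anchor of $x'$.* Choose a landmark $z$ whose home contains $X$ but no anchor of $x'$. Landmarks come in pairs, so we may assume $x'$ is not internal to a leg of $z$. Then $d(z,x)\le M+\alpha(x)$. If $\alpha(x')\le M$, formula (5) gives $d(z,x')=M+2+\alpha(x')$, as required.

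If $\alpha(x')=M+1$, let $z'$ be the landmark adjacent to $x'$. It certifies the pair unless $x$ is internal to one of its legs. In that situation there are two possibilities.

- If $X$ is in the home of $z'$, then $\alpha(x)\le M-1$. So $d(z,x)\le2M-1$, while $d(z,x')\ge2M+1$.
- Otherwise, choose the home of $z$ to be also disjoint from that of $z'$. One fixed bit achieves this, and another excludes the anchor of $x'$. Then (5) applies without exception.

*Case 2: every anchor of $x$ is an anchor of $x'$.* Distinct midpoints have distinct anchor pairs, so $x$ has a single anchor $X$.

- Suppose $x$ is internal to a leg of $z$. Then $x'$ is also internal to a leg to $X$. If it is the same leg, $z$ certifies the pair. Otherwise $d(z,x)\le M+f_z(X)-1$ and $d(z,x')\ge M+f_z(X)+1$.
- If $x\in X$ and $x'$ is internal to a leg, then $\alpha(x')\ge2$, and the landmark of that leg certifies the pair.
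- Otherwise, up to symmetry, $x=u_i$ with $i\ne t$, and $x'$ is the midpoint between $v_i$ and $v_{ij}$. If $j\ne t$, their distances from $u_t$ are $4$ and $6$. If $j=t$, their distances from $v_t$ are $5$ and $3$.

**Condition (E).** Edges meeting $Q$ are immediate. The remaining edges are certified as follows.

- For an edge from a cell $X$ to a midpoint, use a landmark whose home contains $X$ but not the other anchor.
- For a leg edge not meeting a cell, use the landmark of that leg.
- For the last edge of a leg to a singleton cell, use a different landmark whose home contains that cell.
- For the last edge of a leg to $u_i$ or $v_i$, use $u_t$ or $v_t$, respectively.
- For a rung $u_iv_i$, use $u_t$. The only neighbour of $v_i$ at distance $4$ is $u_i$.

Hence the optimum is at most $|Q|=2K+O(\log^2(KD^2))$.

### Finding the missing rungs is expensive

Fix the algorithm's coins and all gadgets but one. Let $G^*$ be the graph in which this gadget has all its rungs. The *indices* of a vertex are the subscripts of its anchors in this gadget, so each vertex has at most two.

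**Claim.** If $j$ is not an index of $q$, deleting rung $j$ from $G^*$ changes no distance from $q$.

*Proof.* By symmetry, it suffices to reroute a shortest path from $q$ that ends with $u_j,v_j$. This path does not enter $u_j$ from a leg, because the last internal vertex of such a leg is also adjacent to $v_j$. So it arrives along the link from some $u_{ij}$.

It cannot have reached $u_{ij}$ along a leg. It would then have travelled at least $M+3$ steps from that leg's landmark to $v_j$, whose distance from the landmark is at most $M+2$.

So it came from $u_i$. Replace its last five edges by the rung $u_iv_i$ and the two links from $v_i$ to $v_j$. ∎

Until the algorithm queries a vertex with index $t$, it therefore receives the answers of $G^*$. It cannot stop during this time, since both $G^*$ and the true graph are consistent with those answers.

On $G^*$, its first $D/4$ queries anchored in this gadget mention at most $D/2$ indices. They miss the uniform index $t$ with probability at least $1/2$. Each gadget thus receives at least $D/8$ queries in expectation, for a total of $KD/8$.

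Take $K=\Theta(\log^2D)$. There are $\Theta(\log^2D)$ landmarks, so $n=\Theta(D^2\log^4D)$ and the optimum is $O(K)$. The competitive ratio is $\Omega(D)=\Omega(\sqrt n/\log^2n)$. ∎
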